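\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eb}{{\overline{\eta}}}

\title[Uniformity for periodic points]{Uniformity for periodic points of cohomologically hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

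\begin{document}

\begin{abstract}
The Uniform Boundedness Conjecture of Morton and Silverman amounts to saying that the periodic and preperiodic points of bounded degree are not Zariski dense in the total space of a family of polarized endomorphisms. We prove the analogue for periodic points of all cohomologically hyperbolic endomorphisms of varieties which are not rationally connected, in every dimension. We also prove a version for dominant rational maps, and we treat all automorphisms of infinite order of hyperk\"ahler varieties. The main steps are a height inequality of Lang--Silverman type on non-uniruled varieties and a rigidity theorem for their self-maps. The results are conditional on Vojta's inequality, the existence of good minimal models and, in one case, the hyperk\"ahler SYZ conjecture. Proofs of all three have appeared in recent preprints.
\end{abstract}

\maketitle
\tableofcontents

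\section{Introduction}

Let $\pi\colon X\to S$ be a family of $d$-dimensional projective varieties over a number field $K$, and let $f\colon X\dashrightarrow X$ be a dominant rational map with $\pi\circ f=\pi$. Write $\lambda_0,\dots,\lambda_d$ for the dynamical degrees of $f$ on the geometric generic fibre $X_\eb$, and put
$$\mu_i=\lambda_i/\lambda_{i-1}\qquad(1\le i\le d).$$
The map $f$ is \emph{cohomologically hyperbolic}, or simply \emph{hyperbolic}, if no $\mu_i$ equals $1$. Polarized endomorphisms are hyperbolic. So are the automorphisms of positive entropy of hyperk\"ahler varieties \cite{Ogu09}, the birational maps of threefolds with $\lambda_1\ne\lambda_2$, and Voisin's self-map of the variety of lines on a general cubic fourfold \cite{Ame09}.

For a single hyperbolic map, the periodic orbits inside a suitable dense open set have bounded height. This is a theorem of Matsuzawa and Sano \cite{MS26}, which extends work of Wang and of Matsuzawa--Wang. Only finitely many such orbits have a given degree over $K$. The height bound grows with the height of the map, however, so it gives no uniform statement in a family. On projective spaces, uniformity is the content of the following conjecture.

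\begin{conj}[{Uniform Boundedness, \cite{MS94}}]\label{conj_ms}
The number of rational preperiodic points of an endomorphism of $\PP^N$ of degree $q\ge2$, defined over a number field of degree $D$, is bounded in terms of $N$, $q$ and $D$.
\end{conj}

By \cite[Theorem 1.8]{MMSZ23}, Conjecture \ref{conj_ms} is equivalent to the non-density of the preperiodic points of bounded degree in the total space of every polarized family. This formulation makes sense without a polarization.

\begin{defn}
For $D\ge1$, put $X(D)=\{x\in X(\Kb)\mid [K(x):K]\le D\}$. A \emph{cycle} is a finite non-empty subset of $X(\Kb)$ on which $f$ is defined and acts as a cyclic permutation. When $f$ is a morphism, $\Per_f(D)$ denotes the union of the cycles contained in $X(D)$.
\end{defn}

\begin{ques}\label{ques_main}
Let $f$ be hyperbolic and let $D\ge1$.
\begin{itemize}
\item[(1)] Is there a dense open set $U\subseteq X$ such that $U(D)$ contains no cycle?
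\item[(2)] If $f$ is a morphism, does $\Per_f(D)$ lie in a proper closed subset of $X$?
\end{itemize}
\end{ques}

\begin{rem}\
\begin{itemize}
\item[(1)] The bound on the degree is necessary, because the periodic points over $\Kb$ are Zariski dense \cite{Xie24}. Exceptional subvarieties are necessary too: a hyperbolic automorphism may fix a rational curve pointwise.
\item[(2)] Looper \cite{Loo21} derived uniform boundedness for polynomials in one variable from a case of Vojta's conjecture. Ingram \cite{Ing14} studied the corresponding problem for H\'enon maps. For abelian varieties, see \cite{AVA17} for full level structures under Vojta's conjecture, and \cite{LY26,GG26} for uniform bounds on torsion and small points, which are now known over function fields. We know of no earlier answer to Question \ref{ques_main}, even a conditional one, for arbitrary families of Calabi--Yau or hyperk\"ahler varieties of dimension at least three.
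\end{itemize}
\end{rem}

\emph{All our theorems assume Vojta's inequality} (V) \emph{and the existence of good minimal models} (G). These are stated in \ref{inputs}, together with the preprints which contain their proofs. We use them as black boxes.

Our main result answers Question \ref{ques_main} unless the fibres are rationally connected. The rationally connected case, which includes Conjecture \ref{conj_ms} itself, is not treated here.

\begin{thm}\label{ThmA}
Suppose that $f$ is hyperbolic and that $X_\eb$ is not rationally connected. Let $D\ge1$. Then we have:
\begin{itemize}
\item[(1)] There is a dense open set $U\subseteq X$ such that $U(D)$ contains no cycle.
\item[(2)] If $f$ is a morphism, then $\Per_f(D)$ is not Zariski dense in $X$.
\end{itemize}
\end{thm}

The arithmetic part of the proof is the following lower bound for heights, in which the constant $C$ is arbitrary and hyperbolicity plays no role. The notation is explained in \ref{notation}.

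\begin{thm}\label{ThmB}
Suppose that $X_\eb$ is not uniruled and that $\pi$ has maximal variation. Let $C,D\ge1$. Then we have:
\begin{itemize}
\item[(1)] There are an integer $m$ and a closed subset $W\subset X^m_S$, not containing the generic fibre, with the following property. If $[L:K]\le D$, $s\in S(L)$, and $x_1,\dots,x_m\in X_s(L)$ satisfy $h_X(x_i)\le C\,h_S(s)$ for all $i$, then $(x_1,\dots,x_m)\in W$.
\item[(2)] If $f$ has no non-constant invariant rational function on $X_\eb$, then there are an integer $n$ and a dense open set $U\subseteq X$ such that
$$\max_{0\le i\le n}h_X(f^i(x))>C\,h_S(\pi(x))\qquad\text{for all }x\in U(D).$$
\end{itemize}
\end{thm}

Theorem \ref{ThmB} measures the variation of the varieties, whereas the heights of periodic points depend on the variation of the maps. Section \ref{sec_rigid} shows that the two agree for hyperbolic maps of non-uniruled varieties, including non-invertible ones. Section \ref{sec_height} bounds the heights of periodic points. For Theorem \ref{ThmA}(2), it must also handle cycles which pass through the locus where the known height inequalities fail.

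We deduce the following bounds on individual fibres. Recall that a morphism $f$ is \emph{amplified} if $f^*L-L$ is $\pi$-ample for some line bundle $L$. Part (2) also uses the SYZ conjecture, statement (S) of \ref{inputs}, when the entropy is zero.

\begin{thm}\label{ThmC}
Let $D\ge1$, and fix a locally closed embedding $X\subseteq\PP^N$.
\begin{itemize}
\item[(1)] Let $f$ be a finite amplified morphism. There is a constant $B$ such that, in every fibre $X_s$, at most $B$ points of $\Per_f(D)$ lie outside the positive-dimensional rationally connected periodic subvarieties of $X_s$.
\item[(2)] Let $\pi$ be a smooth family of hyperk\"ahler varieties, and let $f$ be any automorphism of infinite order. Then $\Per_f(D)$ is not Zariski dense in $X$. Moreover, there is a constant $B$ such that, for every $s$, the set $\Per_f(D)\cap X_s$ lies on a hypersurface of degree at most $B$ which does not contain $X_s$.
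\end{itemize}
\end{thm}

\section{Preliminaries}

\begin{setup}\label{notation}{\bf Notation and conventions}
\begin{itemize}
\item A \emph{variety} is geometrically integral and quasi-projective. It is called \emph{rationally connected} if a smooth projective model is so.
\item A \emph{family} is a surjective projective morphism $\pi\colon X\to S$ of varieties whose geometric generic fibre $X_\eb$ is integral of dimension $d\ge1$. The base may be a point. The $m$-th fibre power is denoted by $X^m_S$.
\item The \emph{variation} of $\pi$ is the least transcendence degree of an algebraically closed subfield of $\overline{K(S)}$ over which some birational model of $X_\eb$ is defined. It is \emph{maximal} if it equals $\dim S$.
\item For a variety $V$, we put $h_V=1+h$, where $h$ is the absolute logarithmic height of a fixed locally closed embedding into a projective space. If $\varphi\colon V\to V'$ is a morphism, then $h_{V'}\circ\varphi\le c\,h_V$ for some $c$. If $\varphi$ is generically finite, then also $h_V\le c\,h_{V'}\circ\varphi$ on a dense open set. In particular, our statements do not depend on the embeddings.
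\item For a number field $L$, put $\mathfrak d(L)=[L:\Q]^{-1}\log|\Disc L|$.
\item Since $D$ is arbitrary, we may replace $K$ by a finite extension. We do so without comment.
\end{itemize}
\end{setup}

\begin{setup}\label{inputs}{\bf The assumed statements}
\begin{itemize}
\item[(V)] \emph{Let $Y$ be a smooth projective variety over a number field $K$, let $A$ be an ample divisor, and let $D\ge1$ and $\varepsilon>0$. Then
$$h_{K_Y}(P)\le \mathfrak d(K(P))+\varepsilon h_A(P)+O(1)$$
for all $P\in Y(D)$ outside a proper closed subset.}

This is the case of empty boundary of \cite[Conjecture 2.3]{Voj98}. It is a case of \cite[Theorem A]{OAI26c}, and we use it in the form recorded in \cite[Theorem V$_0$]{ZZ26}.

\item[(G)] \emph{A non-uniruled variety over an algebraically closed field of characteristic zero is birational to a terminal projective variety whose canonical divisor is semi-ample.}

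See \cite{OAI26b,LA26}.

\item[(S)] \emph{A nef isotropic line bundle on a hyperk\"ahler manifold is semi-ample.}

See \cite{OAI26a,EM26}.
\end{itemize}
\end{setup}

The constant in the next lemma does not depend on the number of points.

\begin{lem}\label{lem_disc}
Let $[L:K]\le D$ and $M\ge1$. Suppose that $L$ is generated over $K$ by points of a projective space, each of height at most $M$. Then $\mathfrak d(L)\le c_1M$, where $c_1$ depends only on $K$ and $D$.
\end{lem}

\begin{proof}
At most $\log_2D$ affine coordinates of the points suffice to generate $L$, and each of them has height at most $M$. Mahler's discriminant inequality gives $\mathfrak d(\Q(a))\le(2n-2)h(a)+\log n$ for a number $a$ of degree $n$. Finally, $\mathfrak d(L_1L_2)\le\mathfrak d(L_1)+\mathfrak d(L_2)$.
\end{proof}

We collect the properties of hyperbolic maps that will be needed.

\begin{lem}\label{lem_hyp}
Let $f$ be a hyperbolic self-map of a projective variety $Z$ over an algebraically closed field of characteristic zero. Let $L$ be ample, and put $L_i=(f^i)^*L$ on a birational model which resolves the iterates involved. Then we have:
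\begin{itemize}
\item[(1)] If $\varphi\colon Z\dashrightarrow Z'$ is dominant, $\dim Z'>0$ and $\varphi\circ f=g\circ\varphi$, then $g$ is hyperbolic. In particular, $f$ has no non-constant invariant rational function.
\item[(2)] There are integers $m\ge1$ and $a\ge0$ such that $L_{2m}+aL_0-(a+2)L_m$ is big.
\item[(3)] No abelian subvariety of $\Aut(Z)$ of positive dimension commutes with $f$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The product formula \cite{DN11,Dan20} reads
$$\lambda_k(f)=\max_j\lambda_j(g)\,\lambda_{k-j}(f|\varphi).$$
Both sequences on the right are log-concave. Hence every $\mu_j(g)$ occurs among the $\mu_i(f)$.

(2) Put $\mu_{d+1}=0$ and choose $p$ with $\mu_p>1>\mu_{p+1}$. By Xie's inequality \cite[Theorem 3.7]{Xie24}, for $0<\gamma<1$ and all large $m$, the divisor
$$L_{2m}+(\mu_p\mu_{p+1})^mL_0-(\gamma\mu_p)^mL_m$$
is big. Take $\gamma>\max\{\mu_p^{-1},\mu_{p+1}\}$ and $a=\lceil(\mu_p\mu_{p+1})^m\rceil$. Then $(\gamma\mu_p)^m\ge a+2$ for large $m$. Since $L_0$ and $L_m$ are nef, (2) follows.

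(3) Suppose that there is such an abelian variety, and let $T$ be a curve in it through the origin. The degree $e$ of $L$ along the map $T\to Z$, $t\mapsto t(z)$, does not depend on $z$. It is positive because the action is faithful. For general $z$ we have $f^i(t(z))=t(f^i(z))$, so $L_0$, $L_m$ and $L_{2m}$ all have degree $e$ on this curve. The big divisor of (2) then has degree $-e$ on a curve through a general point, which is impossible.
\end{proof}

\section{Small points on non-uniruled varieties; Proof of Theorem \ref{ThmB}}

The use of fibre powers to obtain uniformity goes back to Caporaso, Harris and Mazur \cite{CHM97}, and the determinant section below is Viehweg's \cite{Vie83}. The positivity of the canonical divisor grows with the number of factors, while the discriminant term does not. A similar balance is used in \cite{ZZ26} for a different problem.

\begin{proof}[Proof of Theorem \ref{ThmB}]
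If $S$ is a point, then (1) is Northcott's theorem. So we assume $\dim S>0$ in Steps 1--3.

\medskip\noindent{\bf Step 1.}
Assertion (1) is unaffected by a generically finite base change and by a birational modification of $X$. Indeed, a tuple in a suitable dense open set lifts to the new family once a point above $s$ is chosen. This multiplies $D$ by a bounded factor, and it changes the heights by bounded factors. None of these factors depends on $m$.

By weak semistable reduction \cite[Theorem 0.3]{AK00}, we may therefore assume that $S$ is smooth and projective and that $\pi$ is weakly semistable. Then every $X^m_S$ is a normal variety, flat over $S$, with rational Gorenstein singularities; see \cite[\S6]{AK00} and \cite[\S2]{VZ03}. In particular, these singularities are canonical. Writing $p_i$ for the projections, we have
$$K_{X^m_S/S}=\sum_{i=1}^m p_i^*K_{X/S}.$$
We denote all the structure maps to $S$ by $\pi$. Let $H$ be the very ample divisor which defines $h_S$.

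\medskip\noindent{\bf Step 2.}
By (G), the geometric generic fibre has a good minimal model. Since the variation is maximal, Kawamata's theorem \cite[Theorem 1.1]{Kaw85} provides $k\ge1$ such that $\mathcal F=\pi_*\mathcal O_X(kK_{X/S})$ has big determinant.

Let $r$ be the rank of $\mathcal F$. On the open set where $\mathcal F$ is locally free, take a local frame $\sigma_1,\dots,\sigma_r$. The determinants $\det(p_j^*\sigma_i)$ glue to a non-zero section of
$$\mathcal O(kK_{X^r_S/S})\otimes\pi^*(\det\mathcal F)^{-1}$$
over that open set. By flatness, the omitted part of $X^r_S$ has codimension at least two, so the section extends. As $\det\mathcal F$ is big, there is $q\ge1$ such that $qK_{X^r_S/S}-\pi^*H$ is linearly equivalent to an effective divisor.

Let $m=rN$, and let $Y$ be a projective resolution of $X^m_S$. Add the pullbacks of this effective divisor from the $N$ blocks of $r$ factors. Since the singularities are canonical, the divisor
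$$qK_Y-q\pi^*K_S-N\pi^*H$$
is linearly equivalent to an effective one. Choose $c_0$ such that $K_S+c_0H$ is ample. Outside a proper closed subset of $Y$, we get
\begin{equation}\label{eq_lower}
h_{K_Y}(P)\ge(N/q-c_0)\,h_S(\pi(P))-O(1).
\end{equation}
The numbers $q$ and $c_0$ do not depend on $N$.

\medskip\noindent{\bf Step 3.}
Let $c_1$ be the constant of Lemma \ref{lem_disc}, and fix $N$ with
$$N/q-c_0\ge c_1C+2.$$
Let $A$ be an ample divisor on $Y$. Consider a tuple as in (1) which lies in the open set over which $Y\to X^m_S$ is an isomorphism, and let $P\in Y(L)$ be the corresponding point. Then $\mathfrak d(K(P))\le c_1C\,h_S(s)$. Also $h_A(P)\le c_2h_S(s)$ for a constant $c_2>0$ independent of the tuple.

We apply (V) with $\varepsilon=1/c_2$. Outside a proper closed subset, it gives
$$h_{K_Y}(P)\le(c_1C+1)\,h_S(s)+O(1).$$
Together with \eqref{eq_lower}, this bounds $h_S(s)$, and hence all the $h_X(x_i)$. By Northcott's theorem only finitely many tuples remain. Adding them to the closed subsets already excluded, we obtain $W$. This proves (1).

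\medskip\noindent{\bf Step 4.}
For (2), embed $\overline{K(S)}$ into $\C$, and let $Z$ be the resulting complex fibre. A non-constant invariant function on $Z$ would specialize to one on $X_\eb$, so there is none. By Amerik--Campana \cite{AC08}, a very general point of $Z$ then has a Zariski dense orbit. The $m$-th power of this orbit is dense in $Z^m$.

Hence there are $i_1,\dots,i_m\ge0$ such that the image of
$$(f^{i_1},\dots,f^{i_m})\colon X\dashrightarrow X^m_S$$
is not contained in $W$. Let $n=\max_j i_j$. Let $U$ be a dense open set on which $f,\dots,f^n$ are defined and whose image avoids $W$. For $x\in U(D)$, all the points $f^i(x)$ are defined over $K(x)$. So (2) follows from (1).
\end{proof}

\section{Rigidity of self-maps}\label{sec_rigid}

In this section we show that a hyperbolic self-map of a non-uniruled variety descends, up to conjugation, to any algebraically closed field over which the variety is defined. For surjective morphisms, deformations of this kind were studied in \cite{HKP06}.

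\begin{prop}\label{prop_rigid}
Let $k\subseteq\Omega$ be algebraically closed fields of characteristic zero. Let $Z$ be a terminal projective variety over $k$ with $K_Z\sim_\Q0$, and put $A=\Aut^0(Z)$. Let $f$ be a dominant rational self-map of $Z_\Omega$. Then we have:
\begin{itemize}
\item[(1)] $f=f_0\circ\tau$, where $f_0$ is defined over $k$ and $\tau\in A(\Omega)$.
\item[(2)] If $f$ is hyperbolic, then it is conjugate to $f_0$ by an element of $A(\Omega)$.
\end{itemize}
\end{prop}

\begin{proof}
We use Hanamura's theorem \cite{Han87}: for a terminal minimal model, $\Bir(Z)$ is a group scheme locally of finite type, whose identity component is the abelian variety $A$. Thus $\Bir(Z_\Omega)=\Bir(Z)(k)\cdot A(\Omega)$.

(1) Normalizing the target of $f$ in the function field of the source, we write $f=\nu\circ b$, with $b\colon Z_\Omega\dashrightarrow Z'$ birational and $\nu\colon Z'\to Z_\Omega$ finite. Choose $r$ with $rK_Z\sim0$, and let $\sigma$ generate $H^0(Z,rK_Z)$. Pluricanonical forms pull back under dominant rational maps between canonical varieties of the same dimension. So $f^*\sigma$ is a non-zero constant multiple of $\sigma$.

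Let $E\subset Z'$ be a prime divisor with ramification index $e>1$. Then $\nu^*\sigma$ vanishes to order $r(e-1)$ along $E$. As $\sigma$ has no zero divisor on $Z$, the divisor $E$ is exceptional over the source $Z_\Omega$. Take a resolution of the source on which $E$ appears. Since $Z$ is terminal, a minimal model program over $Z_\Omega$ contracts $E$ \cite{BCHM10}. Therefore $E$ is uniruled, and so is the branch divisor $\nu(E)$.

Every uniruled prime divisor of $Z_\Omega$ is defined over $k$. Otherwise its image in $Z$ would be dense, and spreading it out would cover $Z$ by rational curves.

By purity of the branch locus, $\nu$ is therefore \'etale over $V_\Omega$ for some dense open set $V\subseteq Z$. In characteristic zero, $V$ and $V_\Omega$ have the same finite \'etale covers. So $\nu$ is the base change of a morphism $\nu_0\colon Z_0'\to Z$. Specializing $b$ gives a birational map $b_0\colon Z\dashrightarrow Z_0'$ over $k$. By Hanamura's theorem, $b_0^{-1}b=u\tau$ with $u$ defined over $k$ and $\tau\in A(\Omega)$. We take $f_0=\nu_0b_0u$.

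(2) We write the group law of $A$ additively. Put
$$\Gamma=\{(a,a')\in A\times A\mid a\circ f_0=f_0\circ a'\}.$$
This is the stabilizer of the graph of $f_0$, so it is a closed subgroup.

We claim that the first projection $\Gamma\to A$ is surjective. Apply (1) to $a\circ f_0$, where $a$ is the geometric generic point of $A$, and then specialize. We obtain a map $f_1$ over $k$ such that $a\circ f_0\in f_1\circ A(k)$ for all $a$ in a dense subset of $A(k)$. For $a_1,a_2$ in this subset, $(a_1-a_2)\circ f_0\in f_0\circ A(k)$. Thus the image of $\Gamma$ is dense, and the claim follows. In particular $\dim\Gamma\ge\dim A$.

Now consider the homomorphism
$$\Gamma\to A,\qquad(a,a')\mapsto a-a'.$$
Its kernel is the centralizer of $f_0$ in $A$. This group also commutes with $f=f_0\circ\tau$, so it is finite by Lemma \ref{lem_hyp}(3). Hence the homomorphism is surjective. Choose $(a,a')\in\Gamma(\Omega)$ with $a-a'=\tau$. Then
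$$a\circ f\circ a^{-1}=f_0\circ(a'+\tau-a)=f_0.\qedhere$$
\end{proof}

\begin{thm}\label{thm_factor}
Suppose that $f$ is hyperbolic and that $X_\eb$ is not rationally connected. After a generically finite base change of $S$, there are a family $Y\to T$ with $Y$ normal, a hyperbolic self-map $g$ of $Y$ over $T$, and a dominant rational map $\varphi\colon X\dashrightarrow Y$, such that:
\begin{itemize}
\item[(1)] $\varphi\circ f=g\circ\varphi$.
\item[(2)] $Y\to T$ has maximal variation and non-uniruled geometric generic fibre.
\item[(3)] If $f$ is a morphism, then so is $g$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\Omega=\overline{K(S)}$. We may assume that $X_\eb$ is normal. Let $Z'$ be the base of its maximal rationally connected fibration. Then $\dim Z'>0$, and $Z'$ is not uniruled \cite{GHS03}. The map $f$ descends to a dominant rational self-map $f'$ of $Z'$, which is hyperbolic by Lemma \ref{lem_hyp}(1). If $f$ is a morphism, then the normal projective model $Z'$ can be chosen so that $f'$ is a morphism \cite[Theorems 4.18 and 4.19]{Nak10}.

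By (G), $\kappa(Z')\ge0$. The map $f'$ acts linearly on each space of pluricanonical forms. The induced map of a pluricanonical image therefore has all its dynamical degrees equal to $1$. By Lemma \ref{lem_hyp}(1), this image is a point. So $\kappa(Z')=0$.

Let $k\subseteq\Omega$ be an algebraically closed subfield of least transcendence degree over which a birational model $Z$ of $Z'$ is defined. By (G), we may take $Z$ terminal with $K_Z\sim_\Q0$. By Proposition \ref{prop_rigid}, $(Z',f')$ is birationally conjugate to the base change of a pair $(Z,f_0)$ defined over $k$.

If $f'$ is a morphism, spread out $(Z',f')$ and the conjugacy over a $k$-variety, and specialize at a general closed point. This gives a normal projective model of $Z$ over $k$ on which $f_0$ is a morphism. In that case we replace $Z$ by this model.

Finally, spread out $(Z,f_0)$ over a variety $T$ with $\overline{K(T)}=k$. The variation is maximal by the choice of $k$. The map $X_\eb\dashrightarrow Z_\Omega$ is defined over a finite extension of $K(S)$ containing $K(T)$, and it gives $\varphi$.
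\end{proof}

\section{Heights of periodic points}\label{sec_height}

The first lemma is the argument of Matsuzawa and Sano \cite{MS26}, written for a family.

\begin{lem}\label{lem_cycle}
Let $f$ be hyperbolic. There are integers $m\ge1$, $a\ge0$, a constant $c$ and a dense open set $U\subseteq X$ such that
\begin{equation}\label{eq_rec}
h_X(f^{2m}(x))+a\,h_X(x)-(a+2)\,h_X(f^m(x))\ge-c\,h_S(\pi(x))
\end{equation}
for all $x\in U(\Kb)$. Every point $y$ of a cycle contained in $U$ satisfies $h_X(y)\le c\,h_S(\pi(y))$.
\end{lem}

\begin{proof}
Let $L$ be the line bundle which defines $h_X$, and take $m$ and $a$ from Lemma \ref{lem_hyp}(2). Compactify the family and resolve $f^m$ and $f^{2m}$. Some multiple of $L_{2m}+aL_0-(a+2)L_m$ has a non-zero section on the generic fibre. It acquires a global section after we add the pullback of a sufficiently ample divisor on the base. This gives \eqref{eq_rec} on a dense open set $U$.

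For a cycle in $U$, choose $x$ in it so that $f^m(x)$ has the largest height $M$ in the cycle. The left side of \eqref{eq_rec} is then at most $-M$.
\end{proof}

For a morphism, it is enough that one point of the cycle is general.

\begin{prop}\label{prop_height}
Let $X$ be normal and let $f$ be a hyperbolic morphism. There are a dense open set $V\subseteq X$ and a constant $C$ such that
$$h_X(f^i(x))\le C\,h_S(\pi(x))$$
for every periodic point $x\in V(\Kb)$ and every $i\ge0$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lem_cycle}, and put $Z=X\setminus U$.

\medskip\noindent{\bf Step 1.}
The operator $f^*$ on $\Pic(X_\eb)$ is annihilated by a monic integral polynomial $\sum_{j=0}^rp_jt^j$ with $r\ge1$. Indeed, the N\'eron--Severi group is finitely generated and $\Pic^0$ is an abelian variety (cf.~\cite{KS16}). After shrinking $S$, we may thus assume that $\sum_jp_j(f^j)^*L$ is trivial on $X$.

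Choose a compactification of $S$ whose boundary is the support of an effective Cartier divisor $\Delta$. Choose a normal compactification of $X$ over it on which the maps given by the $(f^j)^*L$, $0\le j\le r$, extend. There $\sum_jp_jL_j$ is linearly equivalent to a divisor $E$ supported over $\Delta$. For large $l$, both $l\pi^*\Delta+E$ and $l\pi^*\Delta-E$ are effective, with support disjoint from $X$. As in \cite{CS93}, it follows that
\begin{equation}\label{eq_lin}
\Bigl|\sum_{j=0}^rp_j\,h_X(f^j(x))\Bigr|\le c'\,h_S(\pi(x))\qquad\text{for all }x\in X(\Kb).
\end{equation}

\medskip\noindent{\bf Step 2.}
Fix $\delta$ with $0<\delta<1/(r(a+2))$. For $N\ge1$, let
$$Z_N=\bigl\{x\in X\;\big|\;\#\{0\le i<n\mid f^i(x)\in Z\}\ge\delta n\text{ for all }1\le n\le N\bigr\}.$$
These are closed subsets of $Z$, and they decrease with $N$. So they are all equal from some index $N_0$ on.

Let $\xi$ be a generic point of $Z_{N_0}$. The set of $i$ with $f^i(\xi)\in Z$ has positive lower density. For a continuous self-map of a Noetherian space, such a return set is a finite union of arithmetic progressions together with a set of Banach density zero \cite{BGT15}. So it contains an infinite arithmetic progression. Hence the orbit of $\xi$ lies in finitely many of the closed sets $f^j(Z)$.

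It follows that $Z_{N_0}$ is contained in a proper closed subset $\Sigma$ with $f(\Sigma)\subseteq\Sigma$. Put $V=X\setminus\Sigma$.

Let $x\in V$ be periodic, and index its orbit by $\Z$. The whole orbit avoids $\Sigma$, and hence avoids $Z_{N_0}$. So every time is the beginning of an interval of length $n\le N_0$ with fewer than $\delta n$ visits to $Z$. Placing such intervals end to end, we find:
\begin{equation}\label{eq_visits}
\#\{i\in J\mid f^i(x)\in Z\}\le\delta\,(|J|+N_0)\quad\text{for every interval }J\subset\Z.
\end{equation}

\medskip\noindent{\bf Step 3.}
Suppose that the proposition fails for this $V$. Then there are periodic points $x_n\in V$, each of largest height in its cycle, with $h_X(x_n)/h_S(\pi(x_n))\to\infty$. After passing to a subsequence, the limits
$$u_i=\lim_{n\to\infty}\frac{h_X(f^i(x_n))}{h_X(x_n)}\in[0,1]\qquad(i\in\Z)$$
exist, and $u_0=1$. We may also assume that, for each $i$, the condition $f^i(x_n)\in Z$ either holds for all large $n$ or fails for all large $n$. Let $I$ be the set of $i$ for which it holds. By \eqref{eq_visits}, $I$ has upper density at most $\delta$.

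By \eqref{eq_lin}, $\sum_jp_ju_{i+j}=0$ for all $i\in\Z$. A solution of this recurrence which is bounded on $\Z$ has the form $u_i=\sum_kb_k\zeta_k^i$, with at most $r$ distinct numbers $\zeta_k$ of modulus $1$. So $(u_i)$ has a mean value $\bar u$. Since $u_i\ge u_i^2$ and $\sum_kb_k=1$, we have
$$\bar u\ge\sum_k|b_k|^2\ge1/r.$$

On the other hand, put $v_i=u_{i+2m}+au_i-(a+2)u_{i+m}$. Its mean value is $-\bar u$. By \eqref{eq_rec}, $v_i\ge0$ for $i\notin I$, and $v_i\ge-(a+2)$ for every $i$. Hence $\bar u\le(a+2)\delta<1/r$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{ThmA} and \ref{ThmC}}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We may shrink $S$ and make a finite base change, since cycles lift to cycles and their degrees grow by a bounded factor. So let $\varphi\colon X\dashrightarrow Y$ and $g$ be as in Theorem \ref{thm_factor}.

It suffices to prove the theorem for $g$. For (1), a cycle on which $\varphi$ is defined, and whose image lies in the domain of $g$, is mapped onto a cycle of $g$. For (2), suppose that $f^n(x)=x$ and that $\varphi$ is defined at $x$. Both $\varphi\circ f^n$ and $g^n\circ\varphi$ are then defined at $x$, so $g^n(\varphi(x))=\varphi(x)$. In either case the degree does not increase, and $\varphi$ is dominant.

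We may therefore assume that $X$ is normal, that $X_\eb$ is not uniruled and that $\pi$ has maximal variation. By Lemma \ref{lem_hyp}(1), Theorem \ref{ThmB}(2) applies to $f$.

Apply it with $C$ larger than the constant $c$ of Lemma \ref{lem_cycle}. A cycle in $X(D)$ cannot lie in the intersection of the open sets given by these two statements. This proves (1).

If $f$ is a morphism, apply it with the constant $C$ of Proposition \ref{prop_height}. Then $\Per_f(D)$ does not meet the intersection of the two open sets. This proves (2).
\end{proof}

The passage from non-density to a bound on fibres follows the proof of \cite[Theorem 1.8]{MMSZ23}, where it is carried out for polarized families.

\begin{proof}[Proof of Theorem \ref{ThmC}]
(1) Let $\mathcal P$ be the set of points of $\Per_f(D)$ which lie on no positive-dimensional rationally connected periodic subvariety of their fibre. Since $f$ is finite, it permutes $\mathcal P$. It therefore permutes the irreducible components of the Zariski closure of $\mathcal P$. Let $Z$ be one of them. It is enough to show that $Z$ is finite over $S$.

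Iterates of $f$ are amplified, so we may assume that $f(Z)=Z$. Let $Z'$ be the normalization of $Z$, and let $Z'\to T\to\pi(Z)$ be the Stein factorization. After a further iteration, $f$ acts trivially on $T$.

Suppose that $\dim Z'>\dim T$. The induced endomorphism of the geometric generic fibre of $Z'\to T$ is amplified. An amplified endomorphism is hyperbolic by \cite[Theorem 1.4]{Xie25}. This fibre is not rationally connected: otherwise a general point of $Z$ would lie on a positive-dimensional rationally connected periodic subvariety, whereas $\mathcal P\cap Z$ is dense in $Z$. Now Theorem \ref{ThmA}(2) contradicts the density of $\mathcal P\cap Z$.

So $\dim Z'=\dim T$, and $f$ is the identity on $Z$. If a fibre of $Z\to S$ contained a curve, then $f^*L-L$ would have degree zero on it. Hence $Z\to S$ is finite.

\medskip
Before proving (2), we record a special case of (1). Let $\mathcal A\to T$ be a projective abelian scheme. Multiplication by a prime $p$ is finite and amplified, its periodic points are the torsion points of order prime to $p$, and the fibres contain no rational curves. Taking $p=2$ and $p=3$, we see that
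\begin{equation}\label{eq_tors}
\text{the torsion points in }\mathcal A(D)\text{ have bounded order.}
\end{equation}

(2) We first prove the non-density. If $\lambda_1>1$, then $f$ is hyperbolic \cite{Ogu09}, and Theorem \ref{ThmA}(2) applies.

Suppose that $\lambda_1=1$. Since $f$ has infinite order, it is parabolic on $X_\eb$, and it fixes a non-zero integral nef isotropic class. By (S), this class defines an $f$-equivariant Lagrangian fibration. By a theorem of Lo Bianco, an iterate of $f$ acts trivially on its base, and a further iterate acts on its smooth fibres by translations; see \cite{AV23}.

Replace $f$ by this iterate and make a generically finite base change of $S$. A dense open subset of $X$ is then a torsor under a projective abelian scheme $\mathcal A\to T$, and $f$ is the translation by a section $\tau$ of infinite order. If a point of $\Per_f(D)$ lies over $t\in T$, then $\tau(t)$ is a torsion point in $\mathcal A(D)$. By \eqref{eq_tors}, there is a fixed $n\ge1$ with $n\tau(t)=0$. This equation defines a proper closed subset of $T$, which proves the non-density.

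Now choose a hypersurface which contains $\Per_f(D)$ but not $X$. It contains no fibre over some dense open subset $S^\circ\subseteq S$. The action of $f$ on the second cohomology of the fibres is locally constant and of infinite order. So $f$ still has infinite order over each irreducible component of $S\setminus S^\circ$. Noetherian induction on $S$ yields finitely many hypersurfaces, and we take $B$ to be the largest of their degrees.
\end{proof}

\section{Further questions}

The two hypotheses of Theorem \ref{ThmA} enter at different places. The non-uniruled quotient supplies the pluricanonical forms used in Theorem \ref{ThmB}. Hyperbolicity supplies the rigidity of Section \ref{sec_rigid} and the upper bounds of Section \ref{sec_height}. Such upper bounds can fail without it, even for isolated periodic points of polynomial automorphisms \cite{MS26}.

\begin{ques}\
\begin{itemize}
\item[(1)] Does Theorem \ref{ThmA} hold when $X_\eb$ is rationally connected?
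\item[(2)] Let $f$ be any family of automorphisms of projective varieties. Are the periods of the points of $\Per_f(D)$ bounded?
\end{itemize}
\end{ques}

\begin{rem}
By the proof of Theorem \ref{ThmC}(1), a positive answer to (1) would bound the cardinality of $\Per_f(D)\cap X_s$ for every family of finite amplified endomorphisms.
\end{rem}

\end{document}
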